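\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=80pt,bottom=90pt,left=70pt,right=70pt]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\step}{\operatorname{step}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\MinDiv}{\textsc{Min-$k$-Diverse}}
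\newcommand{\SumDiv}{\textsc{Sum-$k$-Diverse}}
\newcommand{\Mincut}{\textsc{Unweighted Minimum $s$-$t$ Cut}}
\newcommand{\SM}{\textsc{Stable Matching}}

\title{The approximability of max-min diversity\\ for minimum cuts, stable matchings, and poset ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of finding $k$ solutions of a combinatorial problem whose minimum pairwise Hamming distance is as large as possible. We work in the framework of Iwamasa, Matsuda, Morihira, and Sumita, where solutions have a common size and are represented by the ideals of a poset. It includes unweighted minimum $s$-$t$ cuts and stable matchings. The sum of the distances can be maximized by network flow, but maximizing the minimum is NP-hard already for $k=3$. We give a deterministic $O(\log n\cdot\log(kn))$-approximation algorithm whose running time is polynomial in $k$ and the input size $n$. For fixed $k$, we give a polynomial-time $(k/2+O(\sqrt k))$-approximation algorithm. We also prove that, under the Small Set Expansion Hypothesis, no ratio below $2\lfloor k^2/4\rfloor/k$ is achievable, for either cuts or stable matchings. Under this hypothesis, the best ratio for fixed $k$ is therefore $(1/2+o(1))k$, and no constant ratio is possible when $k$ is part of the input.
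\end{abstract}

\section{Introduction}

A user who asks for $k$ alternative solutions usually wants no two of them to look alike. The sum $d_{\mathrm{sum}}$ of the pairwise Hamming distances does not ensure this: a tuple maximizing it may consist of two solutions, each repeated $k/2$ times. The measure that expresses the requirement directly is
\[
 d_{\min}(S_1,\dots,S_k):=\min_{1\le i<j\le k}|S_i\triangle S_j| .
\]
For a combinatorial problem \textsc{Prob} and an integer $k\ge2$, the problem \MinDiv{} (resp.\ \SumDiv) of \textsc{Prob} is to find a $k$-tuple of solutions of a given instance that maximizes $d_{\min}$ (resp.\ $d_{\mathrm{sum}}$). An \emph{$\alpha$-approximation} is a tuple whose value is at least $1/\alpha$ times the optimum.

Iwamasa, Matsuda, Morihira, and Sumita~\cite{IMMS} solved \SumDiv{} by network flow whenever each instance of \textsc{Prob} has the following two properties.
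\begin{itemize}
\item[(S)] Every solution is a $q$-element subset of a ground set $E$, for a common $q\ge1$.
\item[(R)] There are a finite poset $P$ with least element $\bot$ and greatest element $\top\ne\bot$, and a map $r\colon e\mapsto(e^+,e^-)$ from $E$ to $P^2$ with $e^+\preceq e^-$, such that the solutions are exactly the sets
\[
 {\sup}_r(I):=\{e\in E\mid e^+\in I\cup\{\bot\}\not\ni e^-\}
\]
for the ideals $I$ of $P^*:=P\setminus\{\bot,\top\}$.
\end{itemize}
They showed that these properties hold for \Mincut, for \SM, and for the whole class of lattice problems of De Berg, L\'opez Mart\'inez, and Spieksma~\cite{BLS25}.

Much less is known about $d_{\min}$. For minimum cuts, \MinDiv{} is NP-hard when $k=3$~\cite{BLS23}, and it is fixed-parameter tractable in $k$ plus the target distance~\cite{DDFGM}. To our knowledge, no approximation guarantee was known for cuts or for stable matchings.

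Our main results are two deterministic algorithms for the entire framework. We assume that $P$ and $r$ are given.

\begin{theorem}\label{thm:polylog}
If \textsc{Prob} has the properties \textup{(S)} and \textup{(R)}, then an $O(\log|P|\cdot\log(kq))$-approximation for \MinDiv{} of \textsc{Prob} can be found in time polynomial in $|P|$, $|E|$, and $k$.
\end{theorem}

\begin{theorem}\label{thm:fixed}
If \textsc{Prob} has the properties \textup{(S)} and \textup{(R)}, then a $(k/2+O(\sqrt k))$-approximation for \MinDiv{} of \textsc{Prob} can be found in $(|P|+|E|+k)^{O(\sqrt k)}$ time.
\end{theorem}

For Theorem~\ref{thm:polylog}, we try to cover all solutions by fewer than $k$ small balls. Such a cover bounds the optimum from above. We compute it by a local search combined with a binary search, and we show that any failure of this search produces $k$ distant solutions. For Theorem~\ref{thm:fixed}, the main step rounds an optimal solution of \SumDiv{} obtained from~\cite{IMMS}.

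For the two principal applications, we show that the leading term $k/2$ is optimal under the Small Set Expansion Hypothesis (SSEH) of Raghavendra and Steurer~\cite{RS}.

\begin{theorem}\label{thm:app}
The following hold for \MinDiv{} of \Mincut{} and for \MinDiv{} of \SM, where $n$ is the size of the instance.
\begin{enumerate}
\item[\textup{(1)}] An $O(\log n\cdot\log(kn))$-approximation can be found in time polynomial in $n$ and $k$.
\item[\textup{(2)}] For fixed $k$, a $(k/2+O(\sqrt k))$-approximation can be found in polynomial time.
\item[\textup{(3)}] Assuming SSEH, for every fixed $k\ge3$, approximation within any constant factor smaller than $2\lfloor k^2/4\rfloor/k$ is NP-hard.
\end{enumerate}
\end{theorem}

The bound in (3) is $k/2$ for even $k$ and $k/2-1/(2k)$ for odd $k$. In particular, it excludes every constant ratio when $k$ is part of the input. Only (3) depends on a hypothesis.

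\paragraph{Related work.}
If the candidates are listed explicitly, farthest-point insertion gives a $2$-approximation for $d_{\min}$~\cite{RRT}. Theorem~\ref{thm:app}~(3) shows that this does not carry over to the ideals of a poset. For exponentially many candidates, Hanaka et al.~\cite{HKK} gave approximation frameworks for $d_{\mathrm{sum}}$, and Kumabe~\cite{Kum} gave a fixed-parameter framework for $d_{\min}$.

Several of our tools have precedents. Lemmas~\ref{lem:groups} and~\ref{lem:peel} are in the spirit of the theorems of Fox~\cite{Fox} and Fox and Pham~\cite{FP} on large, mutually incomparable subsets of a poset. Cutting a linear extension into blocks also appears in~\cite{DDFGM}. Our reduction from SSEH follows the scheme of Raghavendra, Steurer, and Tulsiani~\cite{RS,RST}, which Manurangsi~\cite{Man} used for bicliques. We take from it the permuted product graph, the resampling of hidden coordinates, and the treatment of influences. The layered structure we construct resembles the one conjectured to be hard by Bazzi and Norouzi-Fard~\cite{BN}, extending the two-layer structure of Bansal and Khot~\cite{BK}. Our additions to this scheme are a completeness function that changes by at most one in almost every step, and a tree construction that turns it into a poset with many layers.

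\paragraph{Organization.}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:red} reduces \MinDiv{} to the ideal packing problem. Section~\ref{sec:alg} gives the two algorithms for that problem, and Section~\ref{sec:hard} proves its hardness. Section~\ref{sec:app} treats cuts and stable matchings.

\section{Preliminaries}\label{sec:pre}

We write $[m]:=\{1,\dots,m\}$. A \emph{preordered set} is a finite set $Y$ with a reflexive and transitive relation $\preceq$. Every poset is one. For $X\subseteq Y$, let $\dn X$ (resp.\ $\up X$) consist of all $y$ with $y\preceq x$ (resp.\ $y\succeq x$) for some $x\in X$, and write $\dn x:=\dn\{x\}$ and $\up x:=\up\{x\}$. An \emph{ideal} is a set $I$ with $\dn I=I$. Two sets are \emph{incomparable} if no element of one is comparable with an element of the other.

Subsets $Y'\subseteq Y$ carry the induced relation. If $I$ is an ideal of $Y$, then $I\cap Y'$ is an ideal of $Y'$. Conversely, an ideal $J$ of $Y'$ has the \emph{lift} $\dn J$, taken in $Y$, which satisfies $\dn J\cap Y'=J$. Lifting does not decrease any of the distances used below, and we often do it without mention.

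We use the Gilbert--Varshamov bound in the following form.

\begin{lemma}\label{lem:code}
If $m\ge8\ln k$, then we can find $k$ subsets of $[m]$ whose pairwise symmetric differences have more than $m/4$ elements, in $2^m\,\mathrm{poly}(k,m)$ time.
\end{lemma}
\begin{proof}
By Hoeffding's inequality, at most $2^me^{-m/8}\le2^m/k$ subsets are within distance $m/4$ of a given one. Hence a greedy choice succeeds $k$ times.
\end{proof}

\begin{theorem}[{\cite[Theorem~1.1]{IMMS}}]\label{thm:sum}
Under \textup{(S)} and \textup{(R)}, \SumDiv{} can be solved exactly by a deterministic algorithm in time polynomial in $|P|$, $|E|$, and $k$.
\end{theorem}

\section{Reduction to the ideal packing problem}\label{sec:red}

An instance of the \emph{ideal packing problem} consists of a poset $Q$, chains $K_1,\dots,K_q\subseteq Q$ that may overlap, and an integer $k\ge2$. For $X\subseteq Q$, let $\sigma(X)$ be the number of indices $j$ with $K_j\cap X\neq\emptyset$, and write $\sigma(x):=\sigma(\{x\})$. For ideals $I,J$, put
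\[
 \dist(I,J):=\sigma(I\triangle J).
\]
This function satisfies the triangle inequality. The task is to find $k$ ideals that maximize the minimum pairwise distance, and we denote the maximum by $\opt$. A family is \emph{$d$-separated} if all its pairwise distances are greater than $d$. A subset $Q'\subseteq Q$ is regarded as an instance with the chains $K_j\cap Q'$.

\begin{lemma}\label{lem:chains}
Under \textup{(S)} and \textup{(R)}, we can find in polynomial time chains $K_1,\dots,K_q$ of $Q:=P^*$ such that $|{\sup}_r(I)\triangle{\sup}_r(J)|=2\dist(I,J)$ for all ideals $I,J$. Conversely, every instance of the ideal packing problem arises in this way.
\end{lemma}
\begin{proof}
Discard the elements $e$ with $e^+=e^-$, which lie in no solution. View every other $e$ as an arc from $e^+$ to $e^-$. This gives an acyclic digraph on $P$.

Let $x\in P^*$, and let $I$ be the ideal of $P^*$ consisting of the elements strictly below $x$. Adding $x$ to $I$ removes the arcs entering $x$ from ${\sup}_r(I)$ and inserts the arcs leaving $x$. By (S), the in-degree and out-degree of $x$ are equal, as observed in~\cite{IMMS}. The out-degree of $\bot$ is $|{\sup}_r(\emptyset)|=q$. Hence the arcs decompose into $q$ paths from $\bot$ to $\top$. Let $K_j$ be the set of inner vertices of the $j$th path. The set ${\sup}_r(I)$ contains exactly one arc of this path, namely the $(|I\cap K_j|+1)$st. The formula follows.

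For the converse, add $\bot$ and $\top$ to $Q$. For each $j$, create a new element of $E$ for each consecutive pair of the chain $K_j\cup\{\bot,\top\}$.
\end{proof}

Elements that lie in no chain do not affect distances, so we delete them. Distinct ideals then have distance at least $1$.

An \emph{$\alpha$-test} is an algorithm that receives an instance and $d\in[q]$, and either returns a $d$-separated $k$-tuple of ideals or fails. It may fail only if $\opt\le\alpha d$.

\begin{lemma}\label{lem:test}
An $\alpha$-approximation can be found in polynomial time with at most $q$ calls to an $\alpha$-test.
\end{lemma}
\begin{proof}
Explore the ideals from $\emptyset$ by adding one element at a time, and stop when $k$ have been found. If there are fewer than $k$, then $\opt=0$. Otherwise we have a $0$-separated $k$-tuple. Run the test for $d=1,2,\dots$ until it fails, which happens for some $d\le q$. The last tuple found has minimum distance at least $d\ge\opt/\alpha$.
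\end{proof}

\section{Approximating the ideal packing problem}\label{sec:alg}

\subsection{Via local search}\label{subsec:local}

We first consider ideals of a preordered set $Y$ with the distance $|I\triangle J|$. Fix an integer $D\ge1$. We say that we \emph{succeed} if we find $k$ ideals that are $D$-separated for this distance. Put
\[
 m:=\lceil8\ln k\rceil,\qquad N(D):=192D\log_2(8D)+384mD=O(D\log(kD)).
\]
All algorithms in this subsection take time polynomial in $k$ and the size of their input.

\begin{lemma}\label{lem:groups}
Suppose that $|\dn x|\le g$ and $|\up x|\le g$ for all $x\in Y$. Let $H$ be either $\{x\mid|\dn x|>g/2\}$ or $\{x\mid|\up x|>g/2\}$. If $|H|\ge48D+12mg$, then we can succeed.
\end{lemma}
\begin{proof}
Reversing the preorder and complementing ideals exchanges the two cases, so we treat the first. Let $Z$ contain each element of $Y$ independently with probability $p:=1/(2g)$. For $x\in H$, put $s:=|\dn x|$ and $a_x:=|\dn x\cap Z|$. Since $1/4<sp\le1/2$,
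\[
 \Ex[2a_x-a_x^2]=sp-s(s-1)p^2\ge sp(1-sp)\ge\tfrac{3}{16}.
\]
The sum $\sum_{x\in H}(2a_x-a_x^2)$ is a quadratic polynomial in the indicator variables of $Z$. By the method of conditional expectations, we find a set $Z$ for which this sum is at least $3|H|/16$.

For $z\in Z$, define the group $G_z:=\{x\in H\mid\dn x\cap Z=\{z\}\}$. The groups are disjoint, and $|G_z|\le|\up z|\le g$. They are pairwise incomparable: if $x\in G_z$, $y\in G_{z'}$, and $x\preceq y$, then $z\in\dn y\cap Z$, so $z=z'$. The quantity $2a-a^2$ is $1$ for $a=1$ and nonpositive for other integers. Hence the total size $w$ of the groups satisfies $w\ge|H|/6\ge8D+2mg$.

Distribute the groups among bins $B_1,\dots,B_m$, always adding the next group to a smallest bin. The bin sizes differ by at most $g$, so each is at least $w/m-g\ge w/(2m)$. For $C\subseteq[m]$, the ideal $\dn\bigcup_{i\in C}B_i$ contains the bins indexed by $C$ and is disjoint from the others. The $k$ sets of Lemma~\ref{lem:code} therefore give ideals at pairwise distance greater than $(m/4)\cdot w/(2m)=w/8\ge D$.
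\end{proof}

\begin{lemma}\label{lem:peel}
Suppose that $|\dn x|\le D$ for all $x\in Y$, or that $|\up x|\le D$ for all $x\in Y$. If $|Y|>N(D)$, then we can succeed.
\end{lemma}
\begin{proof}
Since $\sum_x|\dn x|=\sum_x|\up x|$, at least half of the elements satisfy both $|\dn x|\le2D$ and $|\up x|\le2D$. Keep only these elements. From now on, $\dn x$ and $\up x$ are taken in the current set.

Let $g_0$ be the power of two with $2D\le g_0<4D$. For $g=g_0,g_0/2,\dots,1$, consider the two sets $H$ of Lemma~\ref{lem:groups}. If one of them has at least $48D+12mg$ elements, we succeed. Otherwise we delete both, after which the hypothesis of that lemma holds for $g/2$. Nothing remains after the step $g=1$. If we never succeed, then
\[
 |Y|/2\le\sum_g2(48D+12mg)\le96D\log_2(8D)+192mD=N(D)/2,
\]
a contradiction.
\end{proof}

The next lemma covers exponentially many ideals while examining only polynomially many.

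\begin{lemma}\label{lem:net}
For any preordered set $Y$, we can either succeed or find a family $\cN$ of fewer than $k$ ideals such that every ideal of $Y$ is within distance $2N(D)$ of a member of $\cN$.
\end{lemma}
\begin{proof}
Start with $\cN=\{\emptyset\}$. As long as there are $C\in\cN$ and $x\in Y$ such that one of the ideals $C\cup\dn x$ and $C\setminus\up x$ has distance greater than $D$ from all members of $\cN$, add that ideal to $\cN$. If $|\cN|$ reaches $k$, we succeed. Suppose that the process stops earlier. For $C\in\cN$, let
\[
 U^+(C):=\{x\notin C\mid|\dn x\setminus C|\le D\},\qquad
 U^-(C):=\{x\in C\mid|\up x\cap C|\le D\}.
\]
Each of these sets, with the induced preorder, satisfies the first sentence of Lemma~\ref{lem:peel}. Hence we succeed unless they all have at most $N(D)$ elements.

Let $S$ be any ideal, and let $C$ be a member of $\cN$ nearest to $S$. Suppose that some $x\in S\setminus C$ is not in $U^+(C)$. Since $\dn x\subseteq S$, the ideal $C':=C\cup\dn x$ satisfies
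\[
 |C'\triangle S|=|C\triangle S|-|\dn x\setminus C|<|C\triangle S|-D .
\]
Some member of $\cN$ is within distance $D$ of $C'$, and it is nearer to $S$ than $C$ is. This contradiction gives $S\setminus C\subseteq U^+(C)$. In the same way, using $C\setminus\up x$, we obtain $C\setminus S\subseteq U^-(C)$. Thus $|C\triangle S|\le2N(D)$.
\end{proof}

This argument does not apply directly to $\dist$, because moving part of the way along a chain does not reduce $\dist$. We overcome this by a binary search on all chains at once.

\begin{proof}[Proof of Theorem~\ref{thm:polylog}]
By Lemmas~\ref{lem:chains} and~\ref{lem:test}, it suffices to give a test. Let $L:=\lceil\log_2(|Q|+1)\rceil$. The \emph{position} of an ideal $I$ on $K_j$ is $\pi_j(I):=|I\cap K_j|<2^L$. For $0\le\ell\le L$, two ideals \emph{$\ell$-agree} on $K_j$ if their positions have the same first $\ell$ bits as $L$-bit numbers. Put $b:=2N(3d)+d$.

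For $\ell=0,\dots,L$, we either find a $d$-separated $k$-tuple or construct a family $\cC_\ell$ of fewer than $k$ ideals with the following property.
\begin{itemize}
\item[$(*)$] Every ideal $S$ of $Q$ $\ell$-agrees with some $C\in\cC_\ell$ on all but at most $\ell b$ chains.
\end{itemize}
We take $\cC_0:=\{\emptyset\}$. Suppose that $\cC_\ell$ is given and $\ell<L$. Let $C\in\cC_\ell$, $w:=2^{L-\ell}$, and $a_j:=w\lfloor\pi_j(C)/w\rfloor$. The \emph{markers} of $K_j$ are its $t$th smallest elements, for those $t\in\{a_j,a_j+w/2,a_j+w\}$ with $1\le t\le|K_j|$. Let
\[
 Y_C:=\{(j,x)\mid x\text{ is a marker of }K_j\},\qquad (j,x)\preceq(j',x')\iff x\preceq x'.
\]
An ideal $I$ of $Q$ has the \emph{trace} $\{(j,x)\in Y_C\mid x\in I\}$, which is an ideal of $Y_C$. Every ideal $J$ of $Y_C$ is the trace of $\hat J:=\dn\{x\mid(j,x)\in J\text{ for some }j\}$. The traces of $I$ and $I'$ differ in at most $3\dist(I,I')$ elements.

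Apply Lemma~\ref{lem:net} to $Y_C$ with $D=3d$. If it succeeds, the corresponding ideals $\hat J$ are $d$-separated and we stop. Otherwise it returns a family $\cN_C$. Choose greedily a maximal $d$-separated subfamily $\cC_{\ell+1}$ of $\{\hat J\mid C\in\cC_\ell,\ J\in\cN_C\}$. If it has at least $k$ members, we stop.

We verify $(*)$ for $\ell+1$. Given $S$, choose $C\in\cC_\ell$ by $(*)$, and choose $J\in\cN_C$ within distance $2N(3d)$ of the trace of $S$. On all but at most $\ell b+2N(3d)$ chains $K_j$, we have $a_j\le\pi_j(S)<a_j+w$, and $\hat J$ and $S$ contain the same markers of $K_j$. On such a chain,
\[
 \pi_j(\hat J)\ge t\iff\pi_j(S)\ge t\qquad(t\in\{a_j,\,a_j+w/2,\,a_j+w\}),
\]
where the cases $t=0$ and $t>|K_j|$ are trivial. Hence $\hat J$ and $S$ $(\ell+1)$-agree on it. Some member of $\cC_{\ell+1}$ has the same position as $\hat J$ on all but at most $d$ chains. This proves $(*)$.

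If we construct $\cC_L$, the test fails. In that case every ideal is within distance $Lb$ of one of fewer than $k$ ideals. Two members of an optimal tuple are assigned to the same one, so
\[
 \opt\le2Lb=O(\log|P|\cdot\log(kq))\cdot d.
\]
The test applies Lemma~\ref{lem:net} at most $kL$ times, to sets of size at most $3q$.
\end{proof}

\subsection{Via network flow}\label{subsec:flow}

We now prove Theorem~\ref{thm:fixed}. Fix $d\ge1$, and put $\rho:=\lceil\sqrt k\rceil$, so that $2\le\rho\le k$. We treat the elements of $Q$ separately according to the value of $\sigma(x)$. Let
\[
 \alpha_k:=\frac{\rho+1}{\rho-1}\cdot\frac{k(k+3)}{2(k-1)}=\frac k2+O(\sqrt k).
\]

\begin{lemma}\label{lem:light}
Suppose that $\sigma(x)\le d/\rho$ for all $x\in Q$. In polynomial time, we can either find a $d$-separated $k$-tuple or certify that any $\rho$ ideals include two at distance at most $\alpha_kd$.
\end{lemma}
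\begin{proof}
By Theorem~\ref{thm:sum} and Lemma~\ref{lem:chains}, we can find ideals $I_1,\dots,I_k$ that maximize the sum of the pairwise distances. Let $\lambda(x):=|\{i\mid x\notin I_i\}|$, which is nondecreasing on $Q$, and let $J_i:=\{x\mid\lambda(x)<i\}$ for $i\in[k]$. On each chain, the positions of $J_1,\dots,J_k$ are those of $I_1,\dots,I_k$ in sorted order. Hence $(J_1,\dots,J_k)$ also maximizes the sum.

Take a linear extension of $Q$ along which $\lambda$ is nondecreasing. Cut it into consecutive blocks, closing a block $B$ as soon as $\sigma(B)>d$. If $k-1$ blocks are closed, then the unions of the first $0,1,\dots,k-1$ blocks form a $d$-separated $k$-tuple.

Otherwise there are at most $k-1$ blocks $B_t$, including a last unclosed one, and each has $\sigma(B_t)\le(1+1/\rho)d$. Let $a_t$ and $b_t$ be the least and greatest values of $\lambda$ on $B_t$. Then $\sum_t(b_t-a_t)\le k$. For $i<i'$, the set $J_{i'}\setminus J_i=\{x\mid i\le\lambda(x)<i'\}$ meets $B_t$ only if $i\le b_t$ and $i'>a_t$. The number of such pairs is at most $b_t(k-a_t)\le k^2/4+k(b_t-a_t)$. Therefore
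\[
 \sum_{i<i'}\dist(J_i,J_{i'})\le\Bigl(1+\frac1\rho\Bigr)d\,\Bigl(\frac{(k-1)k^2}{4}+k^2\Bigr)
 =\Bigl(1+\frac1\rho\Bigr)d\,\frac{k^2(k+3)}{4}.
\]
Now suppose that $\rho$ ideals have minimum distance $d'$. If we draw $k$ of them independently and uniformly, the expected sum of distances is at least $\binom k2(1-1/\rho)d'$. This cannot exceed the maximum sum, so $d'\le\alpha_kd$.
\end{proof}

\begin{lemma}\label{lem:heavy}
Suppose that $d/\rho<\sigma(x)\le d$ for all $x\in Q$. In $(|Q|+q+k)^{O(\sqrt k)}$ time, we can either find a $d$-separated $k$-tuple or certify that every $k$-tuple of ideals has $\rho$ members at pairwise distance at most $12\rho d$.
\end{lemma}
\begin{proof}
Let $m:=\max\{\lceil8\ln k\rceil,4\rho\}=O(\sqrt k)$, and search exhaustively for an antichain of size $m$. No $K_j$ contains two elements of an antichain. Thus, if one exists, Lemma~\ref{lem:code} gives $k$ subsets of it that generate ideals at pairwise distance greater than $(m/4)(d/\rho)\ge d$.

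Otherwise every ideal has fewer than $m$ maximal elements, and we can list all ideals. Choose greedily a maximal $d$-separated family $\cN$. We are done if $|\cN|\ge k$, so assume that $|\cN|<k$.

Consider any $k$-tuple of ideals, and let $\cA$ be a maximal $6\rho d$-separated subfamily of it. We claim that $|\cA|\le k/\rho$. This is clear if $|\cA|=1$. Otherwise, from each $A\in\cA$ we can walk through ideals to another member of $\cA$, deleting or inserting one element at a time. Each step changes the distance from $A$ by at most $d$. So for $t=0,\dots,\rho-1$ there is an ideal $A^t$ with
\[
 3td\le\dist(A,A^t)<(3t+1)d.
\]
By the triangle inequality, these $\rho|\cA|$ ideals are $2d$-separated. Each is within distance $d$ of a member of $\cN$, and no member serves two of them. Hence $\rho|\cA|\le|\cN|<k$, as claimed.

Every member of the tuple is within distance $6\rho d$ of a member of $\cA$. By the claim, some member of $\cA$ serves at least $\rho$ of them.
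\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Choose an absolute constant $c$ such that $\alpha_k+12\lceil\sqrt k\rceil\le f(k):=k/2+c\sqrt k$ for all $k\ge2$. We give an $f(k)$-test.

Suppose first that $\sigma(x)\le d$ for all $x$. Apply Lemma~\ref{lem:light} to $Q_1:=\{x\mid\sigma(x)\le d/\rho\}$ and Lemma~\ref{lem:heavy} to $Q_2:=Q\setminus Q_1$. If either finds a tuple, return its lift. Otherwise the test fails. An optimal tuple then has $\rho$ members whose restrictions to $Q_2$ are pairwise within distance $12\rho d$. Two of these have restrictions to $Q_1$ within distance $\alpha_kd$. As $\sigma$ is subadditive, $\opt\le f(k)d$.

In general, let $H:=\{x\mid\sigma(x)>d\}$. Ideals that differ on $H$ have distance greater than $d$. So we are done if $H$ has at least $k$ ideals, and otherwise we list them. For an ideal $A$ of $H$, put
\[
 Q_A:=Q\setminus\bigl(\dn A\cup\up(H\setminus A)\bigr).
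\]
This set is disjoint from $H$. The map $J\mapsto\dn A\cup J$ is a distance-preserving bijection from the ideals of $Q_A$ to the ideals $I$ of $Q$ with $I\cap H=A$.

Run the above test on $Q_A$ with $2,3,\dots,k$ in place of $k$, stopping at the first failure. Let $k_A$ be the size of the last tuple found. If the first run fails, take any single ideal and put $k_A:=1$. If $\sum_Ak_A\ge k$, these tuples together contain a $d$-separated $k$-tuple. Otherwise the test fails. In that case, for some $A$, more than $k_A$ members $I$ of an optimal tuple satisfy $I\cap H=A$. The test failed on $Q_A$ with $k_A+1\le k$, so $\opt\le f(k_A+1)d\le f(k)d$.
\end{proof}

\section{Hardness of the ideal packing problem}\label{sec:hard}

All expectations, inner products, and measures in this section refer to uniform distributions. For a regular graph $G$ with vertex set $V$, let $(a,b)$ be a uniformly random oriented edge. For $\emptyset\ne S\subseteq V$, put $\mu(S):=|S|/|V|$ and $\Phi(S):=\Pr[b\notin S\mid a\in S]$.

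\begin{hypothesis}[SSEH~\cite{RS}]\label{hyp:sse}
For every $\eta>0$ there is $\delta\in(0,1)$ such that it is NP-hard to distinguish the following two cases for a regular graph $G$.
\begin{itemize}
\item[] \textup{Yes:} Some $S$ with $\mu(S)=\delta$ has $\Phi(S)\le\eta$.
\item[] \textup{No:} Every $S$ with $\mu(S)=\delta$ has $\Phi(S)\ge1-\eta$.
\end{itemize}
\end{hypothesis}

We may assume that $\delta|V|$ is an integer and at least $2$, since other instances are trivial. In the No case, for every positive integer $M$,
\begin{equation}\label{eq:sse}
 \mu(A)\le M\delta\quad\Longrightarrow\quad\Pr[a,b\in A]\le9M^2\eta\delta .
\end{equation}
Indeed, $A$ splits into at most $3M$ parts of size at most $\lfloor\delta|V|/2\rfloor$, and any two parts lie in a common set of measure $\delta$.

The goal of this section is the following theorem.

\begin{theorem}\label{thm:poset}
Assume SSEH. For every $\varepsilon\in(0,1)$ and integer $t\ge2$, it is NP-hard to distinguish the following two cases for a poset $Q$.
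\begin{itemize}
\item[] \textup{Yes:} $Q$ has $t$ pairwise disjoint ideals, each of size at least $(1-\varepsilon)|Q|/t$.
\item[] \textup{No:} Any two ideals $I,J$ satisfy $\min\{|I\setminus J|,|J\setminus I|\}\le\varepsilon|Q|$.
\end{itemize}
\end{theorem}

\subsection{From a graph to a Markov chain}

A real function $u$ on a product $\Omega^R$ has the orthogonal decomposition $u=\sum_{U\subseteq[R]}u_U$; see~\cite[Chapter~8]{OD}. The component $u_U$ is linear in $u$, and it vanishes if $u$ does not depend on some coordinate in $U$. The low-degree influence
\[
 \Inf_i^{\le\kappa}(u):=\sum_{U\ni i,\ |U|\le\kappa}\|u_U\|_2^2
\]
is convex in $u$. If $u$ takes values in $[0,1]$, then each influence is at most $1$ and their sum is at most $\kappa$. We use the following consequence of the invariance principle.

\begin{theorem}[{Dinur, Mossel, and Regev~\cite[Theorem~3.1]{DMR}}]\label{thm:dmr}
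Let $T$ be the transition matrix of a symmetric, irreducible, aperiodic Markov chain on a finite set $\Omega$, and let $\nu\in(0,1)$. There are $\gamma,\tau\in(0,1)$ and an integer $\kappa\ge1$ such that the following holds for every $R$. If $u,v\colon\Omega^R\to[0,1]$ have means at least $\nu$, and $\Inf_i^{\le\kappa}(u)<\tau$ for all $i$, then $\langle u,T^{\otimes R}v\rangle\ge2\gamma$.
\end{theorem}

The lower bound stated in~\cite{DMR} is a Gaussian probability minus an arbitrarily small error. That probability is positive and nondecreasing in the two means, which gives the form above.

In the next proposition, it is essential that $\gamma$ does not depend on $\zeta$.

\begin{proposition}\label{prop:chain}
For all $\varepsilon_0,\xi\in(0,1)$ there is $\gamma\in(0,1)$ such that, for every $\zeta\in(0,1)$, there is $\eta>0$ with the following property. For each fixed $\delta$, we can construct from $G$ in polynomial time finite sets $X,\Sigma$ and a map $\step\colon X\times\Sigma\to X$ satisfying these conditions.
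\begin{enumerate}
\item[\textup{(a)}] If $z\in X$ and $y\in\Sigma$ are independent and uniform, then $\step(z,y)$ is uniform.
\item[\textup{(b)}] In the Yes case of Hypothesis~\ref{hyp:sse}, there is $F\colon X\to\Z_{\ge0}$ such that $\Pr[F(z)=j]\le\xi$ for all $j$, and $\Pr[|F(z)-F(\step(z,y))|>1]\le\zeta$.
\item[\textup{(c)}] In the No case, $\langle f,Wg\rangle\ge\gamma$ for all $f,g\colon X\to[0,1]$ with means at least $\varepsilon_0$, where $(Wg)(z):=\Ex_y\,g(\step(z,y))$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Parameters.} Put
\[
 K:=\lceil\ln(1/\xi)\rceil,\qquad H:=\lceil(K+1)/\xi\rceil,\qquad\omega:=\lceil32H/\varepsilon_0^2\rceil,\qquad\beta:=H/\omega .
\]
Let $\Omega:=\{0,\dots,\omega-1\}$. The \emph{height} of $x\in\Omega$ is $\hgt(x):=\max\{H-x,0\}$. We call $x$ \emph{active} if its height is positive, which has probability $\beta\le\varepsilon_0^2/32$. Let $T$ be the walk on the path $\Omega$ that moves to each existing neighbor with probability $1/4$ and otherwise stays. Take $\gamma,\tau,\kappa$ from Theorem~\ref{thm:dmr} with $\nu=\varepsilon_0/2$. None of these choices depends on $\zeta$.

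Given $\zeta$, choose a rational $\theta$ with $0<\theta\le\zeta/(8(K+1))$, and put
\[
 M:=\Bigl\lceil\frac{3\kappa}{\theta\tau}\Bigr\rceil,\qquad
 \eta:=\min\Bigl\{\theta,\frac{\beta\tau}{72M^2(K+1)}\Bigr\}.
\]
Given $\delta$, put $R:=\lceil K/(\beta\delta)\rceil$. Then $K\le R\beta\delta\le K+1$ and $1/R\le\delta$.

\medskip\noindent\emph{Construction.} Let $X:=V^R\times\Omega^R$. We define five random moves on a state $(a,x)$. The last four act independently on the coordinates.
\begin{itemize}
\item $\cP$ permutes the $R$ pairs $(a_i,x_i)$ uniformly at random.
\item $\cR$ replaces $a_i$ by a uniform vertex whenever $x_i$ is inactive.
\item $\cN$ replaces each $a_i$ by a uniform vertex with probability $\theta$.
\item $\cG$ moves each $a_i$ to a random neighbor in $G$.
\item $\cT$ moves each $x_i$ according to $T$.
\end{itemize}
We use the same letters for their Markov operators, all of which are symmetric. One step consists of nine moves:
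\[
 W:=\cP\,\cR\,\cN\,\cG\,\cT\,\cG\,\cN\,\cR\,\cP .
\]
Since $R$ is a constant, the random choices can be encoded by a uniform element of a set $\Sigma$ of polynomial size. This defines $\step$. Every move preserves the uniform distribution, so (a) holds.

\medskip\noindent\emph{Proof of} (b). Let $S$ be the set in the Yes case, and put
\[
 F(a,x):=\max\bigl(\{0\}\cup\{\hgt(x_i)\mid a_i\in S\}\bigr).
\]
Then $\Pr[F=0]=(1-\beta\delta)^R\le e^{-K}\le\xi$. For $j\ge1$, we have $\Pr[F=j]\le R\delta/\omega\le(K+1)/H\le\xi$.

The moves $\cP$ and $\cR$ do not change $F$, and $\cT$ changes it by at most one. A move $\cN$ or $\cG$ changes $F$ only if some $a_i$ with active $x_i$ enters or leaves $S$. From a uniform state, this has probability at most $2R\beta\delta\theta$ for $\cN$ and at most $2R\beta\delta\eta$ for $\cG$. The total over the four such moves is at most $8(K+1)\theta\le\zeta$.

\medskip\noindent\emph{Proof of} (c). Put $f':=\cR\cP f$ and $\tilde f:=\cG\cN f'$, and define $\tilde g$ likewise. By the symmetry of the operators,
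\begin{equation}\label{eq:split}
 \langle f,Wg\rangle=\Ex_a\bigl\langle\tilde f(a,\cdot),\,T^{\otimes R}\tilde g(a,\cdot)\bigr\rangle .
\end{equation}
The function $f'$ is invariant under permutations of the $R$ pairs. It does not depend on $a_i$ when $x_i$ is inactive. We show that Theorem~\ref{thm:dmr} applies to at least half of the $a\in V^R$.

We first bound the means. Let $h(a):=\Ex_xf'(a,x)$, and decompose each function $f'_x:=f'(\cdot,x)$ on $V^R$. The component $(f'_x)_U$ vanishes unless $x_i$ is active for all $i\in U$, an event of probability $\beta^{|U|}$. The Cauchy--Schwarz inequality gives
\[
 \|h_U\|_2^2=\|\Ex_x(f'_x)_U\|_2^2\le\beta^{|U|}\,\Ex_x\|(f'_x)_U\|_2^2 .
\]
Summing over $U\neq\emptyset$ shows that $h$ has variance at most $\beta$. The mean of $\tilde f(a,\cdot)$ is $(\cG\cN h)(a)$, which has expectation at least $\varepsilon_0$ and variance at most $\beta$. By Chebyshev's inequality, it is less than $\varepsilon_0/2$ with probability at most $4\beta/\varepsilon_0^2\le1/8$. The same holds for $\tilde g$.

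We next bound the influences. Put $\phi_i(a):=\Inf_i^{\le\kappa}(f'(a,\cdot))$. By convexity,
\[
 \Inf_i^{\le\kappa}(\tilde f(a,\cdot))\le(\cG\cN\phi_i)(a).
\]
By permutation invariance, it suffices to study $i=1$. We claim that
\begin{equation}\label{eq:avg}
 \Ex_{b\in V}(\cN\phi_1)(b,c)\le\frac{\kappa}{\theta R}\le\frac{\kappa\delta}{\theta}\qquad\text{for every }c\in V^{R-1}.
\end{equation}
Condition on the set $Z\subseteq\{2,\dots,R\}$ of the other coordinates resampled by $\cN$. The entries indexed by $Z\cup\{1\}$ are then independent and uniform. By permutation invariance, the functions $\phi_i$ with $i\in Z\cup\{1\}$ have the same expectation, which is therefore at most $\kappa/(|Z|+1)$. Since $|Z|$ is binomial with parameters $R-1$ and $\theta$, we have $\Ex[1/(|Z|+1)]=(1-(1-\theta)^R)/(\theta R)$. This proves~\eqref{eq:avg}.

Fix $c=(a_2,\dots,a_R)$, and obtain $c'$ by moving each entry of $c$ to a random neighbor. Define $u\colon V\to[0,1]$ by $u(b):=\Ex_{c'}(\cN\phi_1)(b,c')$. Then $(\cG\cN\phi_1)(a_1,c)=\bar u(a_1)$, where $\bar u(a_1)$ is the average of $u$ over the neighbors of $a_1$. By~\eqref{eq:avg} and regularity, $\Ex\bar u=\Ex u\le\kappa\delta/\theta$. Let
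\[
 A:=\{b\mid u(b)\ge\tau/2\},\qquad B:=\{b\mid\bar u(b)\ge\tau\}.
\]
Markov's inequality gives $\mu(A\cup B)\le3\kappa\delta/(\theta\tau)\le M\delta$. At least a $\tau/2$ fraction of the edges at each vertex of $B$ lead into $A$. Hence~\eqref{eq:sse} gives $\mu(B)\,\tau/2\le9M^2\eta\delta$. Averaging over $c$ and summing over the $R$ coordinates, we obtain
\[
 \Pr_a\bigl[\Inf_i^{\le\kappa}(\tilde f(a,\cdot))\ge\tau\text{ for some }i\bigr]
 \le\frac{18M^2\eta\,R\delta}{\tau}\le\frac{18M^2\eta(K+1)}{\beta\tau}\le\frac14 .
\]

With probability at least $1-\frac18-\frac18-\frac14=\frac12$, the inner product on the right of~\eqref{eq:split} is thus at least $2\gamma$. It is always nonnegative, so (c) follows.
\end{proof}

\subsection{From a Markov chain to a poset}

\begin{proof}[Proof of Theorem~\ref{thm:poset}]
Put $L:=\lceil2/\varepsilon\rceil$, $\varepsilon_0:=\varepsilon/4$, and $\xi:=\varepsilon/(2t(2L+1))$. Take $\gamma$ from Proposition~\ref{prop:chain}. Choose an integer $\Lambda\ge2$ with $(1-\gamma)^\Lambda\le\varepsilon/4$, and put $\zeta:=\varepsilon/(2t\Lambda^L)$. The proposition now gives $\eta$, and Hypothesis~\ref{hyp:sse} gives $\delta$. Construct $X$, $\Sigma$, and $\step$ from $G$.

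For $0\le\ell<L$, an \emph{$\ell$-tree} is the complete ordered $\Lambda$-ary tree of depth $\ell$, together with a state in $X$ at its root and a label in $\Sigma$ on each edge. These data give every node a state: a child reached from state $z$ by an edge labeled $y$ has state $\step(z,y)$. The full subtree at any node is then an $\ell'$-tree for some $\ell'\le\ell$.

The number of $\ell$-trees divides the number of $(L-1)$-trees. Let the layer $Q_\ell$ contain equally many copies of each $\ell$-tree, chosen so that all $L$ layers have the same size. Let $Q$ be the union of the layers. A copy of $u$ is strictly below a copy of $v$ if and only if $u$ is the subtree at a non-root node of $v$. This is a poset of polynomial size.

\medskip\noindent\emph{Yes case.} Take $F$ from (b). Put $c_0:=-1$, and for $i\in[t]$ let $c_i$ be the least integer with $\Pr[F\le c_i]\ge i/t$. Then $F$ lies in the interval $(c_{i-1},c_i]$ with probability at least $1/t-\xi$. Let $J_i$ consist of the elements of $Q$ all of whose states have $F$-values in this interval. The sets $J_i$ are pairwise disjoint ideals.

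Choose an $\ell$-tree uniformly. With probability at least $1/t-(2L+1)\xi$, the value of its root lies in the interval and is not among its $L$ smallest or $L$ largest integers. By (a), every state of the tree is uniform, and there are at most $\Lambda^L$ edges. So by (b), with probability at least $1-\Lambda^L\zeta$, the function $F$ changes by at most one along every edge. If both events occur, the tree belongs to $J_i$. Hence $J_i$ contains at least a fraction
\[
 1/t-(2L+1)\xi-\Lambda^L\zeta=(1-\varepsilon)/t
\]
of every layer.

\medskip\noindent\emph{No case.} Call a set \emph{dense} in a layer if it contains at least an $\varepsilon/2$ fraction of that layer. Suppose that $B$ is dense in $Q_\ell$, where $\ell<L-1$. Let $g(z)$ be the fraction of the $\ell$-trees with root state $z$ that have a copy in $B$. Then $\Ex g\ge\varepsilon_0$. The set $A:=\{z\mid(Wg)(z)<\gamma\}$ has measure less than $\varepsilon/4$, since otherwise its indicator function and $g$ would violate (c).

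Choose an $(\ell+1)$-tree uniformly, and condition on its root state $z$. The $\Lambda$ subtrees at the children of the root are independent, and each has a copy in $B$ with probability $(Wg)(z)$. The fraction of $Q_{\ell+1}$ outside $\up B$ is therefore less than
\[
 \varepsilon/4+(1-\gamma)^\Lambda\le\varepsilon/2 .
\]
In particular, $\up B$ is dense in $Q_{\ell+1}$. By induction, $\up B$ contains more than a $1-\varepsilon/2$ fraction of every layer above $Q_\ell$. Thus it meets every set that is dense in such a layer.

Suppose that $I\setminus J$ and $J\setminus I$ both have more than $\varepsilon|Q|$ elements. A set that is dense in at most one layer has at most $(1/L+\varepsilon/2)|Q|\le\varepsilon|Q|$ elements. So each of the two sets is dense in at least two layers. After exchanging $I$ and $J$ if necessary, $I\setminus J$ is dense in some layer and $J\setminus I$ is dense in a higher one. Then an element of $J$ lies above an element outside $J$, which is impossible for an ideal.
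\end{proof}

\begin{theorem}\label{thm:gap}
Assume SSEH, and fix $k\ge3$. Given a poset $Q$, it is NP-hard to approximate the maximum of $\min_{i<j}|I_i\triangle I_j|$ over ideals $I_1,\dots,I_k$ within any constant factor smaller than $2\lfloor k^2/4\rfloor/k$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:poset} with $t=\binom{k}{\lfloor k/2\rfloor}$. In the Yes case, index the $t$ disjoint ideals by the $\lfloor k/2\rfloor$-element subsets of $[k]$. Let $I_i$ be the union of the ideals whose index contains $i$. For $i\ne j$, the fraction of indices containing exactly one of $i$ and $j$ is $2\lfloor k^2/4\rfloor/(k(k-1))$. Hence
\[
 |I_i\triangle I_j|\ge(1-\varepsilon)\,\frac{2\lfloor k^2/4\rfloor}{k(k-1)}\,|Q| .
\]
In the No case, any $k$ ideals include two, say $I$ and $J$, whose sizes differ by at most $|Q|/(k-1)$. For these,
\[
 |I\triangle J|=\bigl||I|-|J|\bigr|+2\min\{|I\setminus J|,|J\setminus I|\}\le\Bigl(\frac1{k-1}+2\varepsilon\Bigr)|Q| .
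\]
The ratio of the two bounds tends to $2\lfloor k^2/4\rfloor/k$ as $\varepsilon\to0$.
\end{proof}

\section{Applications}\label{sec:app}

For both \Mincut{} and \SM, the properties (S) and (R) hold, and $P$ and $r$ can be constructed in polynomial time~\cite[Sections~5.2 and~5.3]{IMMS}. Parts (1) and (2) of Theorem~\ref{thm:app} therefore follow from Theorems~\ref{thm:polylog} and~\ref{thm:fixed}. By Theorem~\ref{thm:gap}, part (3) follows once we realize the ideals of an arbitrary poset $Q$ as the solutions of an instance, with all distances multiplied by the same constant. The next two lemmas do this.

\subsection{The unweighted minimum \texorpdfstring{$s$-$t$}{s-t} cut problem}

\begin{lemma}
From $Q$ we can construct in polynomial time a digraph whose minimum $s$-$t$ cuts $C_I$ correspond bijectively to the ideals $I$ of $Q$, with $|C_I\triangle C_J|=2|I\triangle J|$.
\end{lemma}
\begin{proof}
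Take the vertex set $Q\cup\{s,t\}$, the arcs $(s,v)$ and $(v,t)$ for all $v\in Q$, and the arcs $(v,u)$ for all $u\prec v$. Every minimum cut is the set $C_I$ of arcs leaving $I\cup\{s\}$ for some $I\subseteq Q$. The set $C_I$ contains $(v,t)$ for $v\in I$ and $(s,v)$ for $v\notin I$. It contains no further arc if and only if $I$ is an ideal.
\end{proof}

\subsection{The stable matching problem}

An instance consists of equally many men and women, each of whom ranks all members of the other side. A perfect matching is \emph{stable} if it has no \emph{blocking pair}, that is, a man and a woman who prefer each other to their partners. The next construction is a variant of that of Irving and Leather~\cite{IL} in which all rotations have the same size.

\begin{lemma}
From $Q$ we can construct in polynomial time an instance whose stable matchings $M_I$ correspond bijectively to the ideals $I$ of $Q$, with $|M_I\triangle M_J|=4|I\triangle J|$.
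\end{lemma}
\begin{proof}
For each $v\in Q$, create a block with men $m_v,m'_v$ and women $w_v,w'_v$. Their preference lists begin as follows, best first. Braces denote an arbitrary order, and all other people follow in any order.
\[
\begin{array}{ll@{\qquad\qquad}ll}
 m_v: & w_v,\ \{w_u\mid u\prec v\},\ w'_v & w_v: & m'_v,\ \{m_u\mid u\succ v\},\ m_v\\
 m'_v: & w'_v,\ w_v & w'_v: & m_v,\ m'_v
\end{array}
\]
For $I\subseteq Q$, let $M_I$ contain $(m_v,w'_v)$ and $(m'_v,w_v)$ for $v\in I$, and $(m_v,w_v)$ and $(m'_v,w'_v)$ for $v\notin I$. The distance formula is immediate.

Each man is the first choice of the last woman displayed in his list. In a stable matching, he is therefore matched to a displayed woman. She belongs to his own block or to a lower one. By induction along a linear extension of $Q$, every block is matched within itself. Hence every stable matching has the form $M_I$.

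If $v\in I$, $u\prec v$, and $u\notin I$, then $(m_v,w_u)$ blocks $M_I$. Conversely, let $I$ be an ideal. The men in blocks outside $I$ have their first choices. A man in a block of $I$ prefers to his partner only women in blocks of $I$, and these women have their first choices. Thus $M_I$ is stable.
\end{proof}

This completes the proof of Theorem~\ref{thm:app}.

Two questions remain. When $k$ is part of the input, our bounds place the best ratio between superconstant and $O(\log n\cdot\log(kn))$, and we do not know its order. We also do not know how to derive Theorem~\ref{thm:poset} from $\mathrm{P}\ne\mathrm{NP}$ alone. The recently announced NP-hardness of approximating uniform sparsest cut within any constant factor~\cite{OAI} suggests that this may be possible.

\end{document}
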